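\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{theorem}
\theoremstyle{break} \newtheorem{Theorem}{Theorem}
\theoremstyle{break} \newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{break} \newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{break} \newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{break} \newtheorem{Result}[Theorem]{Result}
\theoremstyle{break} \newtheorem{Example}{Example}
\theoremstyle{break} \newtheorem{Construction}{Construction}

\newenvironment{Proof}{{\noindent \bf Proof.}}{\par\smallbreak}
\newcommand{\qed}{\hfill\ensuremath{\Box}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\sp}[1]{\langle #1\rangle}

\title{Dual arcs in a large ambient space are classical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that there is an absolute constant $c>0$ with the following property. For every $q$ and all large $n$, a dimensional dual hyperoval of rank $n$ over $\Fq$ that spans a space of dimension at least $(\frac12-c)n^2$ is a quotient of the Veronesean dual hyperoval or, if $q=2$, of the Huybrechts, the Buratti--Del Fra or the Taniguchi dual hyperoval. In particular, for large $n$ these four are the only binary examples of ambient dimension $n(n+1)/2$, and there is no example in the whole range when $q$ is odd. The theorem extends to dual arcs with up to $q^{n/4}$ missing members. It is false with $\frac14$ in place of $\frac12-c$.
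\end{abstract}

A dimensional dual arc is a family of subspaces of equal dimension in which any two members share exactly one point and no three share a point. Large families of this kind are plentiful in ambient spaces of small dimension. At the other extreme, few examples are known, and one would like to know whether the Veronesean and its three binary relatives are the only ones.

Thas and Van Maldeghem \cite{TVM} characterised the Veronesean under extra hypotheses on the spaces spanned by members. Klein, Schillewaert and Storme \cite{KSS} allowed about $q/2$ members to be missing. Both results concern a single ambient dimension, and their hypotheses exclude the three binary relatives. In this article we classify, in large rank and over every finite field, the nearly complete dual arcs whose ambient dimension is within a fixed factor of that of the Veronesean. No hypothesis on spans is needed.

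Section \ref{s:def} contains the definitions and the examples, and Section \ref{s:known} recalls earlier results. The classification (Theorem \ref{T:main}) is stated and proved in Section \ref{s:main}.

\section{Definitions and constructions}\label{s:def}

All dimensions are vector space dimensions over $\Fq$. Points, lines, planes and solids are subspaces of dimension $1$, $2$, $3$ and $4$. Two subspaces \emph{meet} if they share a point. We write $\theta_k=(q^k-1)/(q-1)$.

\begin{Definition}
A \emph{dual arc of rank $n$} in $V$ is a set $\F$ of $n$-dimensional subspaces, called \emph{members}, that span $V$, such that any two intersect in a point and any three intersect in $0$. Its \emph{ambient dimension} is $m=\dim V$. We have $|\F|\le\theta_n+1$, and $\F$ is a \emph{dual hyperoval} if equality holds.
\end{Definition}

In the projective language of \cite{KSS,TVM}, this is an $(n-1)$-dimensional dual arc in $PG(m-1,q)$.

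\begin{Definition}
Let $\F$ in $V$ and $\F'$ in $V'$ be dual arcs of the same rank. We say that $\F$ is \emph{covered} by $\F'$ if there is a linear map $V'\to V$ such that every member of $\F$ is the image of a member of $\F'$. If moreover $|\F|=|\F'|$, then $\F$ is a \emph{quotient} of $\F'$.
\end{Definition}

For a vector space $E$, let $S^2E$ be the part of degree $2$ of its symmetric algebra, which is a polynomial ring. For a subspace $P$ of $E$, let $PE$ be the span of the products $xy$ with $x\in P$ and $y\in E$. Thus $S^2E/PE=S^2(E/P)$.

\begin{Construction}
Let $\dim E=n$. The spaces $xE$, $0\ne x\in E$, form the \emph{Veronesean dual arc} in $S^2E$. If $q$ is even, the squares form a further $n$-dimensional subspace, the \emph{nucleus}, which completes this arc to a dual hyperoval. We write $\mathcal{V}_n(q)$ for the dual arc if $q$ is odd, and for the dual hyperoval if $q$ is even.
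\end{Construction}

\begin{Construction}\label{C:bin}
Let $q=2$ and $\dim E=n+1$. Let $E_0$ be a hyperplane of $E$ and $A=E\setminus E_0$. For $e\in E_0$, the set $R_e=\{x(x+e)\mid x\in E\}$ is a subspace of $S^2E$. Fix $0\neq e\in E_0$ and $o\in A$.
\begin{itemize}
\item $\mathcal{H}_n$ consists of the images of the $xE$, $x\in A$, in $S^2E/R_0$.
\item $\mathcal{B}_n$ consists of the images of the $xE$, $x\in A$, in $S^2E/(R_e+\sp{e^2})$.
\item $\mathcal{T}_n$ consists of the images of $eE$ and of the $xE$, $o\ne x\in A$, in $S^2E/(R_e+\sp{eo})$.
\end{itemize}
\end{Construction}

Each of these families is a dual hyperoval of rank $n$ and ambient dimension $n(n+1)/2$. For $\mathcal{H}_n$ this is clear, since $S^2E/R_0=\bigwedge^2E$. For the other two, one projects to $\bigwedge^2(E/\sp e)$ and notes that $ue$ vanishes in the quotient only for $u\in\sp e$, respectively $u\in\sp o$. It follows that $xE$ and $yE$, for distinct $x,y\in A$ with $y\ne x+e$, intersect in $\sp{xy}$. The spaces $xE$ and $(x+e)E$ intersect in $\sp{x^2}$ in $\mathcal{B}_n$ and in $\sp{xo}$ in $\mathcal{T}_n$. In $\mathcal{T}_n$, the space $eE$ intersects $xE$ in $\sp{x^2}$.

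We call $\mathcal{V}_n(q)$, $\mathcal{H}_n$, $\mathcal{B}_n$ and $\mathcal{T}_n$ \emph{classical}. The next example belongs to a family found by Taniguchi \cite{Tan14}. It limits what a classification can achieve.

\begin{Example}\label{E:4}
Let $H=\mathbb{F}_4^{\,l}$, $\alpha\in\mathbb{F}_4\setminus\mathbb{F}_2$ and $U=H\oplus\mathbb{F}_2e$. Define an $\mathbb{F}_2$-bilinear map from $U\times U$ to the symmetric square of $H$ over $\mathbb{F}_4$ by
$$B(x+ae,\,y+be)=xy+\alpha(ay^2+bx^2).$$
For $0\ne y\in H$, the kernels of $B(\cdot,y)$, $B(\cdot,y+e)$ and $B(\cdot,e)$ are spanned by $\alpha y+e$, $\alpha^{-1}y$ and $e$. Hence the spaces $X_t=\{(u,B(u,t))\mid u\in U\}$, $t\in U$, form a binary dual hyperoval of rank $n=2l+1$. Its ambient dimension is $n+l(l+1)>n^2/4$.

For distinct $w,s,t\in H$, the third point on the line joining $X_w\cap X_s$ and $X_w\cap X_t$ lies on $X_{w+\alpha^2(s+t)+e}$. This member varies injectively with $w$, and it changes when $w$ and $s$ are interchanged. In a quotient of a classical binary dual hyperoval, the corresponding member has index $s+t$ for most triples, or index $w+s+t+e$ for most triples (with $e=0$ for $\mathcal{H}_n$). So for large $l$ the example is not such a quotient.
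\end{Example}

\section{Known results}\label{s:known}

Dimensional dual hyperovals were introduced by Huybrechts and Pasini \cite{HP} and by Del Fra \cite{DF}; see \cite{Y06} for a survey. None is known for $q$ odd. Yoshiara \cite{Y04} proved that their ambient dimension is at most $n(n+1)/2$ for $q>2$, and at most $n(n+1)/2+2$ for $q=2$.

For $q=2$ and $n\ge4$, four pairwise non-isomorphic dual hyperovals of ambient dimension $n(n+1)/2$ are known. They are the Veronesean one \cite{TVM,Y04} and those of Huybrechts \cite{Huy}, of Buratti and Del Fra \cite{BDF} and of Taniguchi \cite{Tan09}. Taniguchi and Yoshiara \cite{TY} gave a unified description of them. Construction \ref{C:bin} presents the last three in the form in which our proof finds them.

The closest earlier characterisations are the following.

\begin{Result}[\cite{TVM,KSS}]\label{R:old}
Let $\F$ be a dual arc of rank $n$ and ambient dimension $n(n+1)/2$, with $\theta_n-\delta$ members. Assume that every proper subspace spanned by members has dimension $i(2n-i+1)/2$ for some $i$ with $0\le i<n$. If $q$ is even, assume also that the span of some two members contains a third. If $\delta=0$, or if $\delta\le(q-7)/2$ for $q$ odd and $\delta\le (q-8)/2$ for $q$ even, then $\F$ is isomorphic to a subset of $\mathcal{V}_n(q)$.
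\end{Result}

The classification without the extra hypothesis for even $q$ is recorded in \cite{KSS} as open in every rank $n\ge4$.

The only outside result used in the proof of our main theorem is the linearity test of Blum, Luby and Rubinfeld, in its standard form.

\begin{Result}[\cite{BLR}]\label{R:BLR}
Let $f$ be a map between finite abelian groups such that $f(x+y)=f(x)+f(y)$ for all but a proportion $\eta<1/6$ of the pairs $(x,y)$. Then $f$ agrees with a homomorphism at all but a proportion at most $2\eta$ of the arguments.
\end{Result}

\section{The case of large ambient dimension}\label{s:main}

\begin{Theorem}\label{T:main}
There are absolute constants $c>0$ and $n_0$ with the following property. Let $q$ be any prime power, and let $\F$ be a dual arc of rank $n\ge n_0$ over $\Fq$ with
$$|\F|\ge\theta_n-q^{n/4}\qquad\text{and}\qquad m\ge\left(\tfrac12-c\right)n^2 .$$
Then $\F$ is covered by $\mathcal{V}_n(q)$, or $q=2$ and $\F$ is covered by $\mathcal{H}_n$, $\mathcal{B}_n$ or $\mathcal{T}_n$.
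\end{Theorem}

A covering map is surjective, so it is an isomorphism when $m\ge n(n+1)/2$. Together with the existence of the four binary examples, this gives the following.

\begin{Corollary}
Let $n\ge n_0$.
\begin{enumerate}[(1)]
\item Up to isomorphism, there are exactly four binary dual hyperovals of rank $n$ with $m\ge n(n+1)/2$. For even $q>2$ there is exactly one.
\item Every dual hyperoval of rank $n$ with $m\ge(\frac12-c)n^2$ is a quotient of a classical one. In particular, $q$ is even.
\item Every dual arc of rank $n$ with $m=n(n+1)/2$ and at least $\theta_n-q^{n/4}$ members extends to a classical one.
\end{enumerate}
\end{Corollary}

{\bf Remark.} We do not compute $c$ or $n_0$, so the theorem does not settle any specified small rank. By Example \ref{E:4}, necessarily $c<\frac14$. We do not know whether every $c<\frac14$ is admissible for large $n$.\\

The proof has three stages. We first show that a few random members, and the further members that meet their span, behave as they do in the classical examples (Lemma \ref{l:local}). From this we recover a symmetric bilinear map that describes almost all members (Lemma \ref{l:coord}). Finally we identify the remaining members. The idea of adding members one at a time and watching their intersections grow comes from \cite{Y04,TVM}, and Lemma \ref{l:pairs} adapts the study of spans of two members in \cite{TVM,KSS}.

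Suppose that the theorem is false. Then there is a sequence of counterexamples with
$$n\to\infty,\qquad m\ge n^2/2-o(n^2),$$
along which $q$ may vary. We show that infinitely many of its terms satisfy the conclusion. All statements below concern sufficiently late terms, and the symbols $O$ and $o$ are uniform in $q$.

A proportion is \emph{negligible} if, for every fixed $K$, it is eventually at most $q^{-K}$. \emph{Almost all} means all but a negligible proportion. A negligible proportion stays negligible if we multiply it by $q^{O(1)}$ or take its square root. In particular, if almost all pairs $(x,y)$ have some property, then for almost all $x$ almost all $y$ have it.

Put $N=|\F|$, so $N\ge q^{n-1}$ and $N\ge\frac34\theta_n$. Since a point lies on at most two members,
\begin{equation}\label{e:meet}
\text{a subspace of dimension $s$ meets at most $2q^s$ members.}
\end{equation}
For a subspace $U$ and a member $X$, define
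$$d_X(U)=\dim(X\cap U),\qquad d(U)=\frac1N\sum_{X\in\F}d_X(U),\qquad \psi(U)=(n+2)d(U)-\dim U .$$
The dimension formula gives
\begin{equation}\label{e:super}
\psi(U+U')+\psi(U\cap U')\ge\psi(U)+\psi(U').
\end{equation}

\begin{Lemma}\label{l:step}
Let $Y\in\F$ and $a=n-d_Y(U)\ge1$. Then $d_X(U+Y)>d_X(U)$ for all but at most $\theta_{n-a}\le 2N/(a+2)$ members $X$. Hence
$$d(U+Y)\ge d(U)+\frac a{a+2},\qquad \psi(U+Y)\ge\psi(U)+\frac{d_Y(U)}3 .$$
In particular, $\psi(U)\ge0$ whenever $U$ is spanned by members.
\end{Lemma}
\begin{Proof}
The dimension grows unless $X\ne Y$ and the point $X\cap Y$ lies in $U$. This happens for at most $\theta_{n-a}\le2^{-a}\theta_n\le\frac43\,2^{-a}N\le 2N/(a+2)$ members. The increase of $\psi$ is at least $(n+2)a/(a+2)-a=(n-a)a/(a+2)$. \qed
\end{Proof}

Put $\Phi(x)=nx-x^2/2$, an increasing function on $[0,n]$. In the Veronesean, $k$ general members span a space $U$ with $d(U)\approx k$ and $\dim U\approx\Phi(k)$. The hypothesis on $m$ says that no subspace is much more economical.

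\begin{Lemma}\label{l:phi}
Every subspace $U$ satisfies $\dim U\ge\Phi(d(U))-o(n^2)$, uniformly in $U$.
\end{Lemma}
\begin{Proof}
Put $h=n-d(U)$. It suffices to prove $m\le\dim U+(h+5)^2/2$, and we use downward induction on $\dim U$. For $U\ne V$, choose a member $Y\not\subset U$ with $a=n-d_Y(U)$ minimal, and put $g=a/(a+2)$. By Lemma \ref{l:step}, at least $gN$ members are not contained in $U$, so $h\ge ga\ge a-2$. The induction hypothesis for $U+Y$ gives $m\le\dim U+a+(h+5-g)^2/2$. Finally,
$$(h+5)^2/2-(h+5-g)^2/2\ge g(h+4)\ge g(a+2)=a. \eqno\Box$$
\end{Proof}

Lemma \ref{l:phi} controls an average. The next lemma also controls exponentially small sets of members.

\begin{Lemma}\label{l:tail}
Let $k\le D\le n/8$, and let $U$ be spanned by at most $k$ members. If at least $q^{n/2}$ members $Y$ satisfy $d_Y(U)\ge D$, then $D\le k+2k^2/n+o(n)$.
\end{Lemma}
\begin{Proof}
Put $k_0=\dim U/(n+2)\le k$. Then $d(U)\ge k_0$, because $\psi(U)\ge0$. We maintain a subspace $U'$, a real number $s$ and a set $\mathcal{G}$ of members such that $d_Y(U')\ge D+s$ for all $Y\in\mathcal{G}$, and
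$$d(U')\ge k_0+s,\qquad \dim U'\le\dim U+\int_0^s(n+3-D-t)\,dt .$$
Initially $U'=U$, $s=0$, and $\mathcal{G}$ is the given set of members.

Suppose that $s<n/4$ and that some member of $\mathcal{G}$ is not contained in $U'$. Choose $Y\in\mathcal{G}$ with $d_Y(U')$ minimal, and put $a=n-d_Y(U')$ and $g=a/(a+2)$. If $d_Y(U')<D+s+1$, delete from $\mathcal{G}$ the exceptional members of Lemma \ref{l:step}; there are at most $q^{3n/8+1}$ of them. Otherwise leave $\mathcal{G}$ unchanged. Then replace $U'$ by $U'+Y$ and $s$ by $s+g$. Since $a=g(a+2)\le g(n+2-D-s)$, all three conditions are preserved.

As $g\ge1/3$, the process stops after at most $n$ steps, with $s\le n/4+1$ and $|\mathcal{G}|\ge q^{n/2}/2$. If all members of $\mathcal{G}$ lie in $U'$, then every member has at least $|\mathcal{G}|-1$ points in $U'$, so $d(U')\ge n/2-2$. Otherwise $s\ge n/4$. In both cases $d(U')\ge k_0+n/4$, and Lemma \ref{l:phi} yields
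$$k_0n+\Phi(n/4)-Dn/4\ \ge\ \Phi(k_0+n/4)-o(n^2).$$
The right side is $k_0n-k_0^2/2+\Phi(n/4)-k_0n/4-o(n^2)$. So $D\le k_0+2k_0^2/n+o(n)$. \qed
\end{Proof}

We turn to tuples of a fixed number of members, chosen uniformly and independently.

\begin{Lemma}\label{l:direct}
Fix $r$. For every member $X$, let a subspace $P_X\subset X$ of dimension at most $n/(10r)$ be given. For all but a proportion $q^{-n/2}$ of the tuples $(X_1,\dots,X_r)$, the $X_i$ are distinct, and the sum of the spaces $P_{X_i}$ and the points $X_i\cap X_j$ $(i<j)$ is direct.
\end{Lemma}
\begin{Proof}
Suppose that the sum $S$ belonging to $X_1,\dots,X_{i-1}$ is direct. The new summands, $P_{X_i}$ and the points $X_i\cap X_j$ with $j<i$, lie in $X_i$. So directness can only fail if $X_i$ meets $S$, or if the new summands are dependent. The first event has probability at most $q^{-0.9n+O(1)}$, by (\ref{e:meet}). The same bound holds for the second event and for a repetition, as we see by choosing $X_i$ first and then the $X_j$ one by one. \qed
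\end{Proof}

\begin{Definition}
Let $X_1,\dots,X_r$ be distinct members, and let $T_i$ be the span of the points $X_i\cap X_j$, $j\ne i$. A \emph{relation} is a tuple of vectors $x_i\in X_i$ with sum $0$. It is \emph{trivial} if $x_i\in T_i$ for all $i$. The \emph{excess} of $(X_1,\dots,X_r)$ is the dimension of the space of relations modulo the trivial ones. The tuple is \emph{free} if its excess is $0$ and the $\binom r2$ points $X_i\cap X_j$ are independent.
\end{Definition}

Every pair of distinct members is free. Let $(X_1,\dots,X_k)$ be free with span $S$, and let $Y$ be another member. Taking the last component of a relation shows that
\begin{equation}\label{e:exc}
\text{the excess of $(X_1,\dots,X_k,Y)$ is }\ d_Y(S)-\dim\textstyle\sum_i (Y\cap X_i).
\end{equation}

The next two lemmas treat small and large excess. The first uses the averaging argument known as dependent random choice.

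\begin{Lemma}\label{l:small}
Fix $r\ge2$ and $K\ge1$. There is an $\varepsilon>0$ such that, for $1\le t\le\varepsilon n$, the proportion of $r$-tuples of excess $t$ is at most $q^{-Kt}$.
\end{Lemma}
\begin{Proof}
Take $\varepsilon=1/(20r^3(K+r+2))$, and suppose that the claim fails for $t$. Put $u=\lceil t/r\rceil$ and $\gamma=q^{-Kt}/(4r)$. For a member $Y$ and a subspace $P\subset Y$, call an $(r-1)$-tuple with span $S$ \emph{productive} for $(Y,P)$ if
$$\dim\big(P+(Y\cap S)\big)\ge\dim P+r-1+u .$$
Call $Y$ \emph{rich} if, for every $P\subset Y$ of dimension at most $n/(10r)$, a proportion at least $\gamma$ of the $(r-1)$-tuples is productive for $(Y,P)$. If $Y$ is not rich, let $P_Y$ be a subspace that shows this. If $Y$ is rich, put $P_Y=0$.

Consider an $r$-tuple of excess $t$ for which the sum in Lemma \ref{l:direct} is direct. By directness, a relation with $x_i\in P_{X_i}+T_i$ for all $i$ is trivial. So, for some $i$, the $i$th components of the relations span at least $u$ dimensions modulo $P_{X_i}+T_i$. Then the other $r-1$ members are productive for $(X_i,P_{X_i})$. If $\rho$ is the proportion of rich members, we obtain $q^{-Kt}\le q^{-n/2}+r\gamma+r\rho$. Hence $\rho\ge\gamma$.

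Put $j=\lceil\varepsilon n/t\rceil$, so that $\varepsilon n\le jt\le2\varepsilon n$, and put $k=(r-1)j$ and $D=k+ju$. Then $D\le 2r\varepsilon n\le n/(10r)$. Choose $j$ independent random $(r-1)$-tuples, and let $U$ be their span. For a rich member $Y$, we apply the definition $j$ times, enlarging $P$ by exactly $r-1+u$ dimensions each time. This gives $d_Y(U)\ge D$ with probability at least $\gamma^j$. So, for some choice of $U$, the number of members with $d_Y(U)\ge D$ is at least
$$\gamma^{j+1}N\ge q^{\,n-1-3(K+r+2)\varepsilon n}\ge q^{n/2}.$$
Lemma \ref{l:tail} now gives $\varepsilon n/r\le ju\le 8r^2\varepsilon^2n+o(n)$, which contradicts the choice of $\varepsilon$. \qed
\end{Proof}

\begin{Lemma}\label{l:large}
Fix $k\ge1$ and $0<\varepsilon<1$. For almost all $k$-tuples, with span $S$, no member $Y$ satisfies $\varepsilon n\le d_Y(S)<n$.
\end{Lemma}
\begin{Proof}
Suppose that such a $Y$ exists for a proportion at least $q^{-n/4}$ of the tuples. Put $r=k+1$ and $\zeta=\varepsilon/(16r)$. Let $U$ be spanned by at most $\zeta n-r$ members. By Lemma \ref{l:tail}, fewer than $q^{n/2}$ members meet a given span of at most $\zeta n$ members in dimension $2\zeta n$ or more. So there is a tuple $(X_1,\dots,X_k)$ which has such a $Y$, and in which every $X_i$ meets $U+X_1+\dots+X_{i-1}$ in dimension less than $2\zeta n$.

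For this tuple, $\dim(S\cap U)\le2k\zeta n\le\varepsilon n/2$. With $S'=S+Y$, it follows that $\dim(S'\cap U)\le(1-\varepsilon/2)n$. Hence $\psi(S'\cap U)\le1$, by (\ref{e:meet}). Also $\psi(S')\ge\varepsilon n/3$, by Lemma \ref{l:step}. Now (\ref{e:super}) gives
$$\psi(U+S')\ge\psi(U)+\varepsilon n/3-1 .$$

Starting from $U=0$ and repeating this $\lfloor\zeta n/r\rfloor$ times, we find a subspace $U$ with $\dim U\le\zeta n^2$ and $\psi(U)\ge\frac{16}{3}\zeta^2n^2-O(n)$. Then $d(U)\ge x$, where $x=(\dim U+4\zeta^2n^2)/n\le2\zeta n$. By Lemma \ref{l:phi},
$$\dim U\ge\Phi(x)-o(n^2)\ge\dim U+2\zeta^2n^2-o(n^2),$$
a contradiction. \qed
\end{Proof}

These two lemmas give the substitute for the hypothesis on spans in Result \ref{R:old}.

\begin{Lemma}\label{l:local}
Fix $k\ge2$. For almost all tuples $(X_1,\dots,X_k,W)$, the following holds, with $S=X_1+\dots+X_k$.
\begin{enumerate}[(a)]
\item The tuples $(X_1,\dots,X_k)$ and $(X_1,\dots,X_k,W)$ are free. Thus $W\cap S$ has dimension $k$ and is spanned by the points $W\cap X_i$.
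\item Every point of $W\cap S$ lies on a member $Y\ne W$.
\item For each such $Y$, either $Y\subset S$, or $Y\cap S$ is spanned by the points $Y\cap X_i$.
\end{enumerate}
\end{Lemma}
\begin{Proof}
Fix $K\ge2$, and take $\varepsilon$ from Lemma \ref{l:small} with $r=k+1$. By induction on $k$, we may assume that $(X_1,\dots,X_k)$ is free. By Lemma \ref{l:large}, we may assume that $d_Y(S)<\varepsilon n$ for every member $Y\not\subset S$. Call such a $Y$ \emph{bad} if $(X_1,\dots,X_k,Y)$ has excess $t\ge1$. By (\ref{e:exc}), we then have $t<\varepsilon n$, and $Y\cap S$ has at most $q^{t+k}$ points. So the probability that $W$ is bad, or meets a bad member in a point of $S$, is at most
$$\sum_{t\ge1}q^{-Kt}(1+q^{t+k})\le4q^{k+1-K}.$$
Fewer than $q^{n/2}$ members lie in $S$, by Lemma \ref{l:tail}. Since $K$ is arbitrary, (a) and (c) follow from (\ref{e:exc}) and Lemma \ref{l:direct}.

For (b), fix $W$. Almost all its points lie on a second member. Hence random generators of the points $W\cap X_i$ are, up to a negligible error, independent uniform vectors of $W$. Each of their fewer than $q^k$ nontrivial linear combinations is then uniform as well, so it lies on a second member with all but negligible probability. \qed
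\end{Proof}

We call the members $Y$ in (c) \emph{inner} if $Y\subset S$, and \emph{outer} otherwise. Every member contained in $S$ meets $W$ in a point of $W\cap S$, so there are at most $\theta_k$ such members.

Suppose that an outer member $Y$ contains $\sum u_i\neq0$, where $u_i\in W\cap X_i$. Then $\sum u_i=\sum y_i$ with $y_i\in Y\cap X_i$, and $(u_i-y_i)_i$ is a relation of the free tuple $(X_1,\dots,X_k)$. If $u_i\neq0$, then $u_i\notin T_i$ by (a), where $T_i$ refers to this tuple. Hence
\begin{equation}\label{e:outer}
\text{if $u_i\ne0$, then $Y\cap X_i$ is spanned by a vector $y_i\in u_i+T_i$.}
\end{equation}

The three intersection points of three distinct members span a plane $\pi$. We call the triple \emph{planar} if $q+2$ members intersect $\pi$ in lines. These members form the \emph{block} of the triple. If $X$ is one of them, the others are exactly the members through the points of the line $X\cap\pi$. Any three members of a block determine it.

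\begin{Lemma}\label{l:pairs}
After passing to a subsequence, one of the following holds for almost all triples $(X_1,X_2,W)$.
\begin{itemize}
\item[(V)] The space $X_1+X_2$ contains exactly $q+1$ members, and the triple is not planar.
\item[(P)] The space $X_1+X_2$ contains exactly two members, and the triple is planar.
\end{itemize}
\end{Lemma}
\begin{Proof}
Take a triple as in Lemma \ref{l:local}, with plane $\pi$. By (\ref{e:outer}), $Y\cap S$ is a line of $\pi$ for every outer member $Y$. So (P) holds if $S$ contains only two members.

Otherwise fix a third member $X_3\subset S$, depending only on $X_1$ and $X_2$. If $X_3$ intersects $\pi$ in a line, then $X_1\cap W$ lies on the line joining $X_1\cap X_2$ and $X_1\cap X_3$. This leaves at most $q+1$ choices for $W$, which we discard. For the other choices the triple is not planar. Nor is there an outer member $Y$, since $X_3\cap Y$ and $X_3\cap W$ would be distinct points of $\pi$. So (V) holds.

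Say that a pair has type V if its span contains a third member. Planarity is symmetric in the three members. So, for almost all $(X,Y,Z,W)$, the pairs $\{X,Y\}$, $\{Y,Z\}$ and $\{Z,W\}$ all have type V or none has. The first and last pairs are independent. If $\alpha$ is the proportion of pairs of type V, it follows that $\alpha(1-\alpha)$ is negligible. \qed
\end{Proof}

Case (V) is the behaviour of the Veronesean, and case (P) is that of the three other classical families. For $q=2$, we write $v(X,Y)$ for the nonzero vector of $X\cap Y$.

\begin{Lemma}\label{l:P}
In case (P) we have $q=2$. For almost all $(X_1,X_2,X_3,W)$, the space $X_1+X_2+X_3$ contains exactly one further member $Y$, and
$$v(W,X_1)+v(W,X_2)+v(W,X_3)=v(W,Y).$$
\end{Lemma}
\begin{Proof}
Let $C(W;X_1,\dots,X_k)$ consist of $W$ and the members through the points of $\sum_i(W\cap X_i)$. Take $(X_1,X_2,X_3,W)$ as in Lemma \ref{l:local}, and put $C=C(W;X_1,X_2,X_3)$.

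A given triple $\{W,Y,Y'\}$ lies in $C$ for at most $q^{O(1)}N$ choices of the $X_i$. So we may assume that all triples $\{W,Y,Y'\}\subset C$ are planar. We may also assume that \emph{no three inner members meet $W$ in collinear points}. Indeed, $W$ would lie in the block of these three, and this leaves only $q^{O(1)}$ choices for $W$ once the $X_i$ are given.

(1) Let $q=2$ and $u_i=v(W,X_i)$. Let $Y$ and $Y'$ be the members other than $W$ through $u_1+u_2+u_3$ and $u_2+u_3$. Then $\{W,X_1,Y,Y'\}$ is a block. If $Y$ is outer, (\ref{e:outer}) gives $v(X_1,Y')=u_1+v(X_1,Y)\in T_1$. For given $X_i$, this leaves at most three choices for $Y'$, and $W$ lies in the block of $X_2,X_3,Y'$. We discard these few $W$. Then $Y$ is inner, and the members through the vectors $u_i+u_j$ are not. This proves the second assertion.

(2) Let $q>2$, and put $C_1=C(X_1;W,X_2,X_3)$. If $C_1$ contains a member $Y\in C\setminus\{W,X_1\}$, then it contains the whole block of $W,X_1,Y$. These blocks correspond to the lines of the plane $W\cap S$ through $W\cap X_1$. The blocks containing $X_2$ or $X_3$ lie in $C_1$. Each of the other lines has $q-1\ge2$ further points with $u_1\ne0$, and at most one of them lies on an inner member. So one of them lies on an outer member, which belongs to $C_1$ by (\ref{e:outer}). Therefore $C\subset C_1$. Comparing sizes, almost all quadruples satisfy
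\begin{equation}\label{e:C}
C(W;X_1,X_2,X_3)=C(X_1;W,X_2,X_3),\ \text{ and this set has $\theta_3+1$ elements.}
\end{equation}

Now consider $\mathcal{D}=C(W;X_1,\dots,X_4)$, which has $\theta_4+1$ elements for almost all $5$-tuples. Counting as before, we may assume (\ref{e:C}) for all $(W;Y_1,Y_2,Y_3)$ in $\mathcal{D}$ for which the points $W\cap Y_i$ are independent. Let $W\ne Y\in\mathcal{D}$, and consider the $\theta_4$ points $Y\cap Y'$ with $Y\neq Y'\in\mathcal{D}$. By (\ref{e:C}), any two of them lie in a plane of $Y$ that consists of such points. So they form a solid of $Y$.

Thus $\mathcal{D}$ is determined by any one of its members and a solid of that member. Hence a given quadruple $(Y;Y_1,Y_2,Y_3)$ with independent points $Y\cap Y_i$ lies in $\mathcal{D}$ for at most $q^{O(1)}N$ of the $5$-tuples. So we may assume (\ref{e:C}) for all such quadruples in $\mathcal{D}$.

Each of the resulting sets $C(Y;Y_1,Y_2,Y_3)\subset\mathcal{D}$ has $\theta_3+1$ elements and cuts out a plane on every one of its members. Each member of $\mathcal{D}$ therefore lies in exactly $\theta_4$ of these sets, one for each plane of its solid. So $\theta_3+1$ divides $\theta_4(\theta_4+1)$. But $\theta_4=q\theta_3+1$ gives
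$$\theta_4(\theta_4+1)\equiv(q-1)(q-2)\pmod{\theta_3+1},$$
and $0<(q-1)(q-2)<\theta_3+1$. This is a contradiction. \qed
\end{Proof}

We can now introduce coordinates. When Result \ref{R:BLR} is applied to a map that is defined almost everywhere, we extend that map by $0$.

\begin{Lemma}\label{l:coord}
There are a vector space $E$, a subset $A\subset E$ and a symmetric bilinear map $\beta:E\times E\to V$ with the following properties. Either
\begin{enumerate}[(i)]
\item $\dim E=n$ and $A=E\setminus\{0\}$, or
\item $q=2$, $\dim E=n+1$, and $A$ is the complement of a hyperplane $E_0$.
\end{enumerate}
There is a set $G$ of almost all vectors of $A$, closed under nonzero scalars, such that $X_x=\beta(x,E)$ is a member for $x\in G$. Non-proportional vectors of $G$ give different members. In case (ii), the kernel of $\beta(x,\cdot)$ is spanned by a vector of $A$ for each $x\in G$.
\end{Lemma}
\begin{Proof}
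Fix a member $W_0$ for which Lemmas \ref{l:local}--\ref{l:P}, as used below, hold for almost all choices of the other members. For almost all $x\in W_0$, let $X_x$ be the second member through $\sp x$.

(1) In case (V), put $E=W_0$. For almost all $(x,y)$ we have $X_{x+y}\subset X_x+X_y$. So, by Lemma \ref{l:local}(a), for almost all $(x,y)$ and almost all members $X$,
\begin{equation}\label{e:col}
X\cap X_{x+y}\subset(X\cap X_x)+(X\cap X_y).
\end{equation}

For almost all $X$, we can fix a third member $Z\subset X+E$. For almost all $w\in E$, the line $X_w\cap(X+E)$ meets $X$, $Z$ and $E$ in three distinct points. So there is a unique $f(w)\in X\cap X_w$ with $f(w)-w\in Z$. Clearly $f(\lambda w)=\lambda f(w)$. By (\ref{e:col}), for almost all $(w,w')$ we have $f(w+w')=af(w)+bf(w')$ with scalars $a,b$. Then $(1-a)w+(1-b)w'$ lies in the point $Z\cap E$, so $a=b=1$ for almost all $(w,w')$.

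By Result \ref{R:BLR}, $f$ agrees almost everywhere with an additive map $L_X:E\to X$. It is $\Fq$-linear, because the additive maps $w\mapsto L_X(\lambda w)$ and $\lambda L_X$ agree almost everywhere. It is bijective, because its image contains almost all points of $X$. Thus $L_X(w)$ spans $X\cap X_w$ for almost all $(X,w)$.

Choose $w_0$ such that, for almost all $x$, both $L_{X_x}(w_0)$ and $L_0(x)$ span $X_x\cap X_{w_0}$, where $L_0=L_{X_{w_0}}$. Let $L_x$ be the multiple of $L_{X_x}$ with $L_x(w_0)=L_0(x)$. By (\ref{e:col}), for almost all $(x,y,w)$ there are scalars with
$$L_{x+y}(w)=a(w)L_x(w)+b(w)L_y(w).$$
By Lemma \ref{l:direct}, the vectors $L_x(w),L_x(w'),L_y(w),L_y(w')$ are independent for almost all $(x,y,w,w')$. Comparing $w$, $w'$ and $w+w'$ gives $a(w)=a(w')$ and $b(w)=b(w')$. So for almost all $(x,y)$ we have $L_{x+y}=aL_x+bL_y$ with constants $a,b$. Evaluation at $w_0$ gives $a=b=1$.

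Since also $L_{\lambda x}=\lambda L_x$, Result \ref{R:BLR} yields a bilinear map $\beta$ with $\beta(x,\cdot)=L_x$ for almost all $x$. For almost all $(x,w)$, the vectors $\beta(w,x)$ and $\beta(x,w)$ span the same point. Comparing $w$, $w'$ and $w+w'$ again, we get $\beta(\cdot,x)=\mu_x\beta(x,\cdot)$ with a scalar $\mu_x$, for almost all $x$. As $\beta(x,x)=L_x(x)\ne0$, we have $\mu_x=1$. So $\beta$ is symmetric.

(2) In case (P), put $E=W_0\oplus\mathbb{F}_2$, and identify the affine space $W_0$ with $A=W_0\times\{1\}$. Write $v(x,y)=v(X_x,X_y)$. We apply Lemma \ref{l:P} with $W=W_0$ and with $W=X_w$. For almost all $w,x,y,z\in A$, this gives
$$v(w,x)+v(w,y)+v(w,z)=v(w,x+y+z).$$
For almost all $w$, we fix a suitable $z$ and apply Result \ref{R:BLR} to $u\mapsto v(w,z+u)+v(w,z)$. We obtain a linear map $L_w:E\to X_w$ that agrees with $v(w,\cdot)$ on almost all of $A$.

As $v$ is symmetric, for almost all $(x,y,z)$ the maps $L_x+L_y+L_z$ and $L_{x+y+z}$ agree on almost all of $A$, so they are equal. A second application of Result \ref{R:BLR} gives a bilinear map $\beta$ with $\beta(x,\cdot)=L_x$ for almost all $x\in A$. It is symmetric on almost all of $A\times A$, hence everywhere. For almost all $x$, the affine subspace $L_x(A)$ contains almost all vectors of $X_x$. So $L_x$ maps $A$ bijectively onto $X_x$, which gives the assertion about the kernel. \qed
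\end{Proof}

Let $\sigma:S^2E\to V$ be the linear map with $\sigma(xy)=\beta(x,y)$. Its image contains almost all members. By Lemma \ref{l:step}, a proper subspace contains at most $2N/3$ members, so $\sigma$ is onto. Its kernel $R$ therefore has dimension $o(n^2)$. The next lemma restricts the products that such a small subspace can contain.

\begin{Lemma}\label{l:prod}
Let $\Lambda$ be a subspace of $S^2E$ of dimension $o(n^2)$, and put $\Lambda_x=\{y\in E\mid xy\in\Lambda\}$. There is a subspace $P\subset E$ of dimension $o(n)$ such that $\Lambda_x\subset P+\sp x$ for a proportion $1-o(1)$ of the $x\in E$. If $q$ is odd, we may replace $P+\sp x$ by $P$.
\end{Lemma}
\begin{Proof}
Fix $0<\eta<1/2$. Suppose that, for every $P$ of dimension at most $\eta n$, a proportion at least $\eta$ of the $x$ have $\Lambda_x\not\subset P+\sp x$. Let $k\le\eta n/2$, and choose $x_1,\dots,x_k\in E$ uniformly and independently. Put $P_0=0$ and $P_i=P_{i-1}+\sp{x_i,y_i}$. Here $y_i$ is a vector of $\Lambda_{x_i}$ outside $P_{i-1}+\sp{x_i}$ if there is one, and $y_i=0$ otherwise. The expected number of nonzero $y_i$ is at least $\eta k$. With probability $1-o(1/n)$ we have $x_i\notin P_{i-1}$ for all $i$, and then the $x_i$ and the nonzero $y_i$ together are independent.

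Put $F=\sp{x_1,\dots,x_k}$ and $F'=\sp{x_2-x_1,\dots,x_k-x_1}$. We have $x_iy_i\in\Lambda\cap FE$ and $x_iy_i\equiv x_1y_i$ modulo $F'E$. Multiplication by $x_1$ is injective from $E/F'$ to $S^2(E/F')$. So $\dim(\Lambda\cap FE)-\dim(\Lambda\cap F'E)$ is at least the number of nonzero $y_i$.

Given that the $x_i$ are independent, $(F',F)$ is distributed like two consecutive terms of a uniformly random complete flag of $E$. Along such a flag, the expected increase of $\dim(\Lambda\cap FE)$ at step $k$ is thus at least $\eta k-1$. Summing over $k$ gives $\dim\Lambda\ge\eta^3n^2/8-O(n)$, a contradiction. Since $\eta$ is arbitrary, the first assertion follows.

Let $q$ be odd, and put $\Lambda'=\Lambda+PE$, again of dimension $o(n^2)$. If $\Lambda_x$ lies in $P+\sp x$ but not in $P$, then $x$ belongs to $D=\{x\mid x^2\in\Lambda'\}$. Suppose that $D$ has density at least a fixed $\eta>0$. Then $D\cap(D-u)$ has density at least $\eta^2/2$ for a proportion at least $\eta^2/2$ of the $u\in E$. For $x,x'$ in this intersection,
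$$2u(x-x')=(x+u)^2-x^2-(x'+u)^2+x'^2\in\Lambda'.$$
So $\dim\Lambda'_u=n-O(1)$ for all these $u$. This contradicts the first assertion, applied to $\Lambda'$. \qed
\end{Proof}

For $y\in E$ and $\lambda\in\Fq$, where we require $\lambda=0$ if $q$ is odd, define
$$\omega_{y,\lambda}:E\to V,\qquad x\mapsto\beta(x,y+\lambda x).$$
These maps are additive. They form a group $\Omega$, which is closed under the substitutions $x\mapsto\mu x$, $\mu\in\Fq^*$. Note that $\omega(x)\in X_x$ for all $\omega\in\Omega$ and $x\in G$.

\begin{Lemma}\label{l:ker}
A nonzero map $\omega\in\Omega$ takes each value at most $12q$ times.
\end{Lemma}
\begin{Proof}
The kernel is a proper subgroup of $E$, so it contains at most half of $A$. Hence $\omega(x)\ne0$ for at least $|A|/3$ vectors $x\in G$. A nonzero vector lies in $X_x$ for at most $2(q-1)$ vectors $x\in G$. So the image has at least $|A|/(6q)\ge|E|/(12q)$ elements. \qed
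\end{Proof}

In case (ii), apply Lemma \ref{l:prod} to $R$. It shows that there is one pair $(y,\lambda)$ such that $y+\lambda x$ is the nonzero vector in the kernel of $\beta(x,\cdot)$ for $q^{n-o(n)}$ vectors $x\in G$. By Lemma \ref{l:ker}, $\omega_{y,\lambda}=0$. If $\lambda=0$, then $y\in A$ and $\beta(y,E)=0$. We then replace $E$ by $E/\sp y$ and are in case (i). If $\lambda=1$, then $y\in E_0$, and we write $e=y$.\\

{\bf Remark.} From now on we may assume that in case (ii)
\begin{equation}\label{e:e}
\beta(x,x+e)=0\quad\text{for all }x\in E,
\end{equation}
for some $e\in E_0$, possibly $0$. Then every map in $\Omega$ has the form $\beta(\cdot,y)$. In both cases we enlarge $G$, keeping its properties, so that every member of the form $\beta(y,E)$ with $y\in A$ is $X_x$ for some $x\in G$.\\

It remains to identify the members that are not of the form $X_x$.

\begin{Definition}
Let $Z$ be a member. A map $\omega\in\Omega$ \emph{serves} $x\in G$ if $X_x\ne Z$ and $\omega(x)$ spans $Z\cap X_x$. It is \emph{popular} for $Z$ if it serves at least $q^{0.99n}$ vectors. Two maps $\omega,\omega'$ are \emph{equivalent} if, for some $\mu\in\Fq^*$, we have $\omega(x)=\omega'(\mu x)$ for all $x$. The member $Z$ is \emph{tame} if all its popular maps are equivalent.
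\end{Definition}

By Lemma \ref{l:prod} for $\Lambda=\sigma^{-1}(Z)$, some $q^{o(n)}$ maps together serve a proportion $1-o(1)$ of $G$. Hence the popular maps alone serve a proportion $1-o(1)$ of $G$. This is uniform in $Z$.

\begin{Lemma}\label{l:tame}
A tame member $Z$ is $X_y$ for some $y\in G$, or $q$ is even and $Z=\{\beta(x,x)\mid x\in E\}$.
\end{Lemma}
\begin{Proof}
There are at most $q-1$ popular maps, so one of them, $\omega$, serves a proportion at least $1/(2q)$ of $G$. This proportion is not negligible. Write $\omega=\omega_{y,\lambda}$. In case (ii), by (\ref{e:e}), we can do so with either $y\in A$ and $\lambda=0$, or $y\in E_0$ and $\lambda=1$.

Suppose that $y\ne0$ and $\lambda\ne0$. For almost all $x\in G$, the members $Z$, $X_x$ and $X_{y+\lambda x}$ are defined and distinct. If $\omega$ serves such an $x$, then all three contain $\omega(x)\neq0$, a contradiction.

So $y=0$ or $\lambda=0$. Then $\omega(E)$ is a subspace, and the maps equivalent to $\omega$ are scalar multiples of $\omega$. Hence $\omega$ serves a proportion $1-o(1)$ of $G$. The subgroup $\omega^{-1}(Z)$ contains more than half of $A$, so it equals $E$. The subspace $\omega(E)$ contains more than half of the points of $Z$, so it equals $Z$. \qed
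\end{Proof}

Suppose that $Z$ is not tame, and let $\omega=\omega_{y,\lambda}$ and $\omega'=\omega_{y',\lambda'}$ be inequivalent popular maps. By Lemma \ref{l:ker}, the subgroups $\omega(E)\cap Z$ and $\omega'(E)\cap Z$ of $Z$ have at least $q^{0.99n}/(12q)$ elements each. So the group
$$H=\{(x,x')\in E\times E\mid\omega(x)=\omega'(x')\in Z\}$$
has at least $q^{0.97n}$ elements. Each $x$, and each $x'$, occurs in at most $12q$ of its pairs. Moreover, for all $\mu\in\Fq^*$ and $p\in E$,
\begin{equation}\label{e:H}
\text{$H$ contains at most $12q$ pairs of the form $(x,\mu x+p)$.}
\end{equation}
Indeed, for these $x$ the nonzero map $x\mapsto\omega(x)-\omega'(\mu x)$ of $\Omega$ takes the value $\omega'(p)$.

\begin{Lemma}\label{l:few}
At most $q^{o(n)}$ members are not tame. Consequently $|A\setminus G|\le q^{0.3n}$.
\end{Lemma}
\begin{Proof}
Let $\Lambda=R$ if $q$ is odd, and let $\Lambda$ be the span of $R$ and the squares if $q$ is even. Then $\dim\Lambda=o(n^2)$. Choose a subspace $P_0\subset E$ that maximises
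$$\dim(\Lambda\cap P_0E)-\frac n{100}\dim P_0 .$$
Comparison with the zero subspace gives $\dim P_0=o(n)$.

Let $Z$, $\omega$, $\omega'$ and $H$ be as above. We claim that $y\in P_0$. Put $P=P_0+\sp{y,y'}$. By the choice of $P_0$, the space $\Lambda\cap P_0E$ has codimension at most $n/50$ in $\Lambda\cap PE$. The additive map $(x,x')\mapsto xy-x'y'$ sends $H$ into $\Lambda\cap PE$. So at least $q^{0.95n}$ pairs of $H$ satisfy $xy=x'y'$ in $S^2(E/P_0)$.

Only $q^{o(n)}$ of these pairs have $x\in P$. If $y\notin P_0$, unique factorisation shows that each of the others has $x'\in\mu x+P_0$ for some $\mu\ne0$. By (\ref{e:H}) there are only $q^{o(n)}$ such pairs. This contradiction proves the claim.

A map $\omega$ is popular for at most one member. For if it is popular for $Z$ and $Z'\neq Z$, then $\omega^{-1}(Z)\cap\omega^{-1}(Z')$ has at least $q^{0.98n-1}$ elements and is mapped into a point, against Lemma \ref{l:ker}. So at most $q|P_0|=q^{o(n)}$ members are not tame. The bound on $|A\setminus G|$ follows from Lemma \ref{l:tame} and $N\ge\theta_n-q^{n/4}$. \qed
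\end{Proof}

The next lemma is where $\mathcal{B}_n$ and $\mathcal{T}_n$ appear. Each of them accounts in its own way for the intersection of $X_x$ and $X_{x+e}$.

\begin{Lemma}\label{l:eo}
In case (ii) with $e\ne0$, either $\beta(e,e)=0$, or $\beta(e,o)=0$ for some $o\in A$.
\end{Lemma}
\begin{Proof}
At least $2^{n-1}$ vectors $x$ have $x,x+e\in G$. For such an $x$, let $v$ be the nonzero vector of $X_x\cap X_{x+e}$. By (\ref{e:e}), we have $v=\beta(x,y)$ with $y\in A$ and $y\ne x+e$. If $y\in G$ and $y\ne x$, then $X_y$ is a third member through $v$, which is impossible. If $y=x$, then $v=\beta(x,e)$. So $v=\beta(x,u)$ for some $u\in\{e\}\cup(A\setminus G)$. Likewise $v=\beta(x+e,u')$ with $u'$ in the same set.

By Lemma \ref{l:few}, one pair $(u,u')$ occurs for at least $2^{0.4n-3}$ vectors $x$. For all of them $\beta(x,u+u')=\beta(e,u')$. By Lemma \ref{l:ker}, the map $\beta(\cdot,u+u')$ is zero. Hence $\beta(e,u')=0$. \qed
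\end{Proof}

\begin{Lemma}\label{l:all}
Every member is tame.
\end{Lemma}
\begin{Proof}
Suppose that $Z$ is not tame, and take $\omega$, $\omega'$ and $H$ as above. We first show that at least a quarter of the pairs of $H$ lie in $A\times A$. In case (i) this is clear. In case (ii), it suffices to show that the kernel of every popular map $\beta(\cdot,y)$ contains a vector of $A$.

If $y\in A$, then $y+e$ is such a vector. If $y\in E_0\setminus\{e\}$, then $\beta(x,y)=\beta(x,x+y+e)$ lies on $X_x$ and $X_{x+y+e}$ whenever both are defined. By Lemma \ref{l:few}, the map then serves only $O(2^{0.3n})$ vectors, so it is not popular. Finally let $y=e$, so $e\ne0$. If $\beta(e,e)=0$, then $\beta(x,e)=\beta(x+e,e)$ lies on $X_x$ and $X_{x+e}$, and again the map is not popular. Otherwise Lemma \ref{l:eo} provides the vector $o$.

By Lemmas \ref{l:ker} and \ref{l:few}, all but $q^{0.3n+O(1)}$ of the pairs $(x,x')\in H\cap(A\times A)$ satisfy
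$$x,x'\in G,\qquad X_x\ne Z\ne X_{x'},\qquad\omega(x)\ne0 .$$
For such a pair, $\omega(x)=\omega'(x')$ lies on $Z$, $X_x$ and $X_{x'}$. So $X_x=X_{x'}$, that is, $x'=\mu x$ with $\mu\neq0$. By (\ref{e:H}), there are at most $12q^2$ pairs of this kind. This contradicts $|H|\ge q^{0.97n}$. \qed
\end{Proof}

\noindent {\bf Concluding arguments.}
By Lemmas \ref{l:tame} and \ref{l:all}, every member is $\sigma(xE)$ for some $x\in A$ or, if $q$ is even, the image under $\sigma$ of the space of squares. In case (i), this says that $\F$ is covered by $\mathcal{V}_n(q)$.

In case (ii), $\sigma$ vanishes on $R_e$ by (\ref{e:e}), and the image of the squares is $\sigma(eE)$. By Lemma \ref{l:eo}, there are three possibilities.
\begin{itemize}
\item If $e=0$, then $\sigma(eE)=0$ is not a member. So $\F$ is covered by $\mathcal{H}_n$.
\item If $e\ne0$ and $\beta(e,e)=0$, then the nonzero vector $\beta(x,e)$ lies on $X_x$ and $X_{x+e}$ for almost all $x\in A$. Hence $\sigma(eE)$ is not a member, and $\F$ is covered by $\mathcal{B}_n$.
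\item If $e\ne0$ and $\beta(e,o)=0$ with $o\in A$, then $\beta(o,\cdot)$ vanishes at $e$ and at $o+e$. Hence $\sigma(oE)$ has dimension less than $n$ and is not a member. So $\F$ is covered by $\mathcal{T}_n$.
\end{itemize}
In every case our supposed counterexamples satisfy the conclusion. This proves Theorem \ref{T:main}. \qed

\end{document}
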